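\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pad}{\square}
\newcommand{\hid}{{?}}
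\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\view}[1]{\langle #1\rangle}
\newcommand{\Start}{\mathrm{Start}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Ustep}{U_{\mathrm{step}}}
\newcommand{\Ufull}{U_{\mathrm{full}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tim}{time}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\cl}{cl}

\title{First-Order Uniformisation of Automatic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformisation of a relation picks one output for every input that has one.
Automatic relations always have automatic uniformisations, and it is known to be
decidable whether a length-preserving one has a uniformisation definable in the
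two-variable logic $\FO^2[<]$. We settle the problem for full first-order
logic: it is undecidable, already for first-order relations with at most two
outputs per input. The proof applies to every variety that contains the languages
of dot-depth one and misses some regular language. It also shows that $\FO^2[<]$
is the only $*$-variety between $\FO^2[<]$ and $\FO[<]$ for which the problem is
decidable.

Our tool resembles the notion of dependency relation from the algebraic theory of
automatic relations. We show that being a function forces a definable relation to
describe a closed subset of a typed set, and that the dependency relation of this
set can simulate a Turing machine.

If first-order formulas must compute the output instead of checking it, we show
that the problem becomes decidable. This extends Henckell's theorem on first-order
separation.
\end{abstract}

\section{Introduction}

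\subsection{Background}

A relation between words is \emph{automatic} if a finite automaton recognises it
while reading both words in parallel, the shorter one being padded. Such a relation
can be read as a specification: it lists the outputs that are acceptable for each
input. A \emph{uniformisation} of a relation $R$ is a function contained in $R$
with the same domain as $R$. Every automatic relation has an automatic
uniformisation, obtained by picking the least output in the length-lexicographic
order; see~\cite{CG99}.

This fails in weaker formalisms. Michielini~\cite{Mic18} showed that a first-order
relation need not have a first-order uniformisation. Lhote, Michielini and
Skrzypczak~\cite{LMS19} proved that the failure is general: no non-empty
pseudovariety of semigroups, other than that of all finite semigroups, uniformises
all of its own relations. One is thus led to ask \emph{which} relations can be
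uniformised in a given formalism. The same authors gave an algorithm for
$\FO^2[<]$, first-order logic with two variables~\cite{LMS24}. To our knowledge,
the case of first-order logic itself has remained open.

\subsection{Motivation}

Let $\cV$ be a class of regular languages. Following Morvan~\cite{Mor24}, a
\emph{$\cV$-relation} is a relation obtained by intersecting a language of $\cV$
with the set of correctly padded pairs. A \emph{$\cV$-uniformisation} is a
uniformisation that is a $\cV$-relation.

\begin{example}\label{ex:intro}
Consider the two first-order relations
\begin{align*}
R_{\mathrm{alt}} &= \{(a^n,v) \mid n\geq 1,\ v\in\{0,1\}^n
   \text{ has no factor $00$ or $11$}\},\\
R_{2,3} &= \{(a^{2k},(bc)^k)\mid k\geq 1\}\cup\{(a^{3k},(def)^k)\mid k\geq 1\}.
\end{align*}
The first has a first-order uniformisation: require that $v$ starts with $0$.
The second has none. Indeed, if $F$ is first-order, then whether
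$(a^{2k},(bc)^k)\in F$ does not depend on $k$ once $k$ is large. If $F$ uniformises
$R_{2,3}$, the inputs of length $2$ modulo $6$ force all these pairs to be in $F$.
The inputs of length $3$ modulo $6$ do the same for the pairs $(a^{3k},(def)^k)$.
So $a^{6k}$ has two images when $k$ is large.
\end{example}

In $R_{2,3}$, each output reveals a different piece of information about the
input. A formula has to accept or reject one output without knowing what the other
would have revealed. Our question is whether such conflicts can be detected.

\begin{question}\label{q:main}
Given an automatic relation, can we decide whether it has a first-order
uniformisation? More generally, for which classes $\cV$ is the existence of a
$\cV$-uniformisation decidable?
\end{question}

When every input has at most one output, the question is whether $R$ is itself a
$\cV$-relation. By Morvan's lifting theorem~\cite{Mor24}, this is decidable for
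every $*$-variety $\cV$ with decidable membership.

\subsection{Contributions}

We answer the first part of Question~\ref{q:main} negatively, and two outputs per
input are enough. Let $\cB$ be the class of Boolean combinations of piecewise
testable languages and of sets of paths in finite graphs. It is contained in
dot-depth one. (Definitions are given in Section~\ref{sec:prelim}.)

\begin{theorem}[Undecidability theorem]\label{thm:undec}
Let $\cV$ be a class of languages such that $\cB\subseteq\cV\subseteq\cW$, where
$\cW$ is a variety that misses at least one regular language. It is undecidable
whether a given automatic relation has a $\cV$-uniformisation. This holds even for
length-preserving relations that belong to $\cB$ and relate every non-empty word to
one or two words.
\end{theorem}

The theorem covers $\FO[<]$, $\FO^2[<,+1]$, all levels of the dot-depth hierarchy
from level one on, and first-order logic with modular predicates or modular
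quantifiers. It also shows that the algorithm of~\cite{LMS24} extends to no larger
$*$-variety of first-order languages (Corollary~\ref{cor:monoids}).

The proof's central notion resembles one from~\cite{Mor24}. There, elements of an algebra
have types, and a \emph{dependency relation} links elements of different types that
may describe the same pair of words. This relation need not be transitive, and
accepting sets must be \emph{closed} under it. We consider partial views
of an input, two views being dependent when they may describe the same input. The
proof has two steps:
\begin{itemize}
\item choosing exactly one view of every input amounts to choosing a closed subset
  of a typed set, whose dependency relation runs a Turing machine;
\item a single regular language outside $\cW$ suffices to build a relation whose
  outputs reveal a prescribed view of the input and nothing else.
\end{itemize}

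Our second result locates the source of the difficulty. A first-order uniformisation
only \emph{checks} an output. A \emph{first-order Skolem function} \emph{computes}
it: formulas evaluated on the input alone determine each output letter. For
instance, $R_{\mathrm{alt}}$ has no such function.

\begin{theorem}[Synthesis theorem]\label{thm:synth}
It is decidable whether a given automatic relation has a first-order Skolem
function. If it has one, then one can be computed.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:views} introduces
views and their dependency relation. Section~\ref{sec:undec} proves the
undecidability theorem and draws its consequences. Section~\ref{sec:skolem} proves
the synthesis theorem from two lemmas, whose proofs are in
Appendix~\ref{app:skolem}. We end with open questions in
Section~\ref{sec:discussion}.

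\subsection{Related Work}

The closest work is the series~\cite{Mic18,LMS19,LMS24} described above. Carayol
and L\"oding~\cite{CL14} decide whether an automatic relation can be uniformised by
a sequential transducer, which restricts the direction in which information flows
and not the logic. Filiot, Gauwin and Lhote~\cite{FGL19} decide whether a rational
function is computed by an order-preserving first-order transduction. In their
setting the function is given, so there is no output to choose.

Barcel\'o, Figueira and Morvan~\cite{BFM23} proved that regular $2$-colourability
of automatic graphs is undecidable, and Cuvelier and Morvan~\cite{CM26} extended
this to a dichotomy for homomorphism problems. We borrow from~\cite{BFM23} the
device of appending $\ta^t\tb^t$ to the $t$-th configuration of a machine. In those
problems, however, the constraints between different words are part of the
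instance. A specification only speaks of one input at a time, so we have to create
these constraints from the limits of the logic.

Two regular languages $K_0,K_1$ of non-empty words are separable in first-order
logic exactly when they are disjoint and the relation
$\{(u,0^{|u|})\mid u\notin K_1\}\cup\{(u,1^{|u|})\mid u\notin K_0\}$ has a
first-order Skolem function. Theorem~\ref{thm:synth} therefore contains the
decidability of first-order separation, due to Henckell~\cite{Hen88}. Our proof
follows the induction that Place and Zeitoun~\cite{PZ16} use for that result, which
goes back to Wilke~\cite{Wil99}. We replace their sets of monoid elements by
families of sets, with an iteration operator that accounts for choices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relations \& Logic}

Let $A$ and $B$ be finite alphabets and $\pad$ a fresh symbol. A pair
$(u,v)\in A^*\times B^*$ is encoded by padding the shorter word with $\pad$ and
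reading the two words in parallel. This gives a word over
\[
\Pi=(A\times B)\cup(A\times\{\pad\})\cup(\{\pad\}\times B).
\]
Words obtained in this way are \emph{well-formed}, and we identify a relation with
the set of its encodings. A relation is \emph{automatic} if this set is regular. It
is a \emph{$\cV$-relation} if it consists of the well-formed words of some language
of $\cV$ over $\Pi$. Its \emph{domain} $\dom R$ is its projection to $A^*$.

The logic $\FO[<]$ quantifies over positions of a word, and can compare them and
test their letters. A language is first-order definable if and only if it is
recognised by a finite \emph{aperiodic} monoid, that is, one that satisfies
$s^k=s^{k+1}$ for some $k$~\cite{Sch65,MP71}. Well-formedness is first-order
definable, so a first-order relation is just a first-order language of well-formed
words.

\subsection{Classes of Languages}

A \emph{variety} assigns to each alphabet a Boolean algebra of regular languages.
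It must be closed under left and right quotients by words, and under inverse images
by letter-to-letter morphisms; see~\cite{Str02}. A \emph{$*$-variety} is a variety
closed under inverse images by all morphisms. The $*$-varieties correspond to the
pseudovarieties of finite monoids; see~\cite{Alm94}.

We write $\equiv_L$ for the syntactic congruence of $L$. Each of its classes is a
Boolean combination of two-sided quotients of $L$, which gives the following.

\begin{fact}\label{fact:classes}
If $L$ belongs to a variety, then so does every class of $\equiv_L$.
\end{fact}

A language over $\Omega$ is \emph{piecewise testable} if it is a Boolean combination
of languages $\Omega^*a_1\Omega^*\cdots a_k\Omega^*$. These languages form a
$*$-variety, which corresponds to the pseudovariety $\mathbf J$ of
$\mathcal J$-trivial monoids~\cite{Sim75}. It contains all finite languages, and
the languages $\Omega_0^*$ for $\Omega_0\subseteq\Omega$.

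Given a finite set $Q$, two maps $\src,\tgt\colon\Omega\to Q$ and $s,t\in Q$, the
associated \emph{path language} consists of the non-empty words $a_1\cdots a_n$
such that
\[
\src(a_1)=s,\qquad \tgt(a_i)=\src(a_{i+1})\ \text{ for all } i<n,\qquad
\tgt(a_n)=t .
\]
Path languages are locally testable. The class $\cB$ consists of the Boolean
combinations of piecewise testable languages and path languages.

Finally, a complete deterministic automaton \emph{recognises} a language if it
accepts it for some choice of final states.

\section{Views \& Dependency}\label{sec:views}

In this section we study an exact covering problem, in which uniformisation does
not appear yet.

\subsection{Views \& Selections}

Let $\Delta$ be a finite alphabet and $\hid$ a fresh symbol. A \emph{secret} is a
non-empty word over $\Delta^3$. A \emph{view} is a non-empty word over
$(\Delta\cup\{\hid\})^3$. Both have three \emph{tracks}, numbered by
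$\mathbb Z/3\mathbb Z$. A secret \emph{matches} a view if they have the same length
and agree wherever the view does not show $\hid$. In particular, a secret is also a
view, and is matched only by itself.

\begin{definition}
A \emph{selection} of a set $U$ of views is a subset $X\subseteq U$ such that every
secret matches exactly one view of $X$.
\end{definition}

The rest of the section proves the following statement.

\begin{proposition}\label{prop:views}
From a deterministic Turing machine $\cM$, one can compute an alphabet $\Delta$, a
complete deterministic automaton $\cD$, and a set $U$ of views recognised by $\cD$,
such that:
\begin{enumerate}
\item every secret matches one or two views of $U$;
\item if $\cM$ halts on the empty input, then $U$ has a selection that is a Boolean
  combination of piecewise testable languages and languages recognised by $\cD$;
\item otherwise, $U$ has no regular selection.
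\end{enumerate}
\end{proposition}

\subsection{A Dependent Set}

We write a configuration of $\cM$ as the content of the cells visited so far, with
the state inserted at the position of the head. A step $c\vdash c'$ modifies a
bounded factor around the state, and $|c|\leq|c'|\leq|c|+1$. Let
$c_0\vdash c_1\vdash\cdots$ be the run on the empty input. We may assume that it has
at least one step.

Let $\Delta$ consist of the letters used in configurations and three fresh letters
$\ta,\tb,\bot$. A \emph{stamped configuration} is a word $c\,\ta^i\tb^j$, where $c$
is any configuration and $i,j\geq0$. Its \emph{time} is $i$. If $c\vdash c'$, its
\emph{successor} is $c'\,\ta^{i+1}\tb^{j+1}$. Passing to the successor increases the
length by two or three, increases the time by one, and preserves $i-j$.

For $z,z'\in\Delta^*$, we write $z\to z'$ if $|z|=|z'|$, $z\in\gamma\bot^*$ and
$z'\in\gamma'\bot^*$, where $\gamma$ is a stamped configuration and $\gamma'$ is its
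successor. We then let $\tim(z)$ be the time of $\gamma$. The relation $\to$ is a
partial function. It is automatic, since it only involves shifts by a bounded number
of letters. Let $E$ be its domain.

The \emph{type} of $z\in E$ is $\tim(z)\bmod 3$. If $z$ has type $k$ and $z\to z'$,
the \emph{step view} $\view z$ carries
\[
z \text{ on track } k,\qquad z' \text{ on track } k+1,\qquad
\hid^{|z|} \text{ on track } k+2 .
\]
Call $z,y\in E$ \emph{dependent}, and write $z\asymp y$, if some secret matches both
$\view z$ and $\view y$.

\begin{lemma}\label{lem:dep}
Distinct elements of the same type are never dependent. If $z$ has type $k$ and $y$
has type $k+1$, then $z\asymp y$ if and only if $z\to y$. No secret matches three
distinct step views.
\end{lemma}

\begin{proof}
If $z$ and $y$ both have type $k$, then a secret that matches both views carries
both $z$ and $y$ on track $k$, so $z=y$.

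Suppose that they have types $k$ and $k+1$. Then $\view z$ hides track $k+2$ and
$\view y$ hides track $k$. So the two views have a common secret exactly when they
agree on track $k+1$, which means that $z\to y$.

Finally, three distinct step views with a common secret would have three distinct
types. This would give a cycle $z_0\to z_1\to z_2\to z_0$, which is impossible
because time increases.
\end{proof}

Thus $(E,\asymp)$ is a dependent set in the sense of~\cite{Mor24}, with three types
in place of five. As in that paper, a subset $C\subseteq E$ is \emph{closed} if
$z\asymp y$ implies that $z\in C\Leftrightarrow y\in C$. Dependency is tested letter
by letter on views, but its transitive closure follows whole computations of $\cM$.

We single out two subsets of $E$:
\[
\Start=E\cap c_0\bot^*,\qquad \Skew=E\cap c_1\,\ta\,\tb\tb^+\bot^* .
\]
Elements of $\Start$ have time $0$. Elements of $\Skew$ have time $1$ and contain
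more $\tb$'s than $\ta$'s. Let $U=\Ustep\cup\Ufull$, where
\begin{align*}
\Ustep&=\{\view z\mid z\in E\setminus(\Start\cup\Skew)\},\\
\Ufull&=\{w\mid w\text{ is a secret that matches $\view z$ for at most one
  $z\in E$}\}.
\end{align*}
The views of $\Ufull$ take care of the secrets that do not describe two consecutive
steps.

\begin{lemma}[Selections and closed subsets]\label{lem:closed}
\leavevmode
\begin{enumerate}
\item If $X$ is a selection of $U$, then
\[
C_X=\{z\in E\mid \view z\in X\Leftrightarrow \tim(z)\text{ is odd}\}
\]
is closed, contains $\Start$ and is disjoint from $\Skew$.
\item Conversely, let $C\subseteq E$ be closed, contain $\Start$ and be disjoint
from $\Skew$. Let
\[
Y=\{\view z\mid z\in E,\ \ z\in C\Leftrightarrow\tim(z)\text{ is odd}\}.
\]
Then $Y\cup\{w\in\Ufull\mid w\text{ matches no view of }Y\}$ is a selection of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
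(1) If $z\in\Start\cup\Skew$, then $\view z\notin X$. Given the times of these
elements, $\Start\subseteq C_X$ and $\Skew\cap C_X=\emptyset$. Now let $z,y\in E$
with $z\to y$. By Lemma~\ref{lem:dep}, some secret matches $\view z$, $\view y$ and
no other step view. This secret is not in $\Ufull$, so exactly one of $\view z$ and
$\view y$ is in $X$. The times of $z$ and $y$ have opposite parities, hence
$z\in C_X\Leftrightarrow y\in C_X$. By Lemma~\ref{lem:dep}, $C_X$ is closed.

(2) The assumptions on $\Start$ and $\Skew$ give $Y\subseteq\Ustep$. A secret in
$\Ufull$ matches at most one view of $Y$, and is itself selected exactly when it
matches none. Any other secret matches exactly two step views $\view z$ and
$\view y$, with $z\to y$. Since $C$ is closed and the two times have opposite
parities, exactly one of these views is in $Y$.
\end{proof}

\subsection{Regular Selections}

\begin{proof}[Proof of Proposition~\ref{prop:views}]
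For $k\in\mathbb Z/3\mathbb Z$ and $e\in\{0,1\}$, let $S_{k,e}$ be the set of views
whose tracks $k$ and $k+1$ carry words $z\to z'$ such that $z$ has type $k$ and
$\tim(z)\equiv e\pmod 2$. The third track is arbitrary. These six languages are
effectively regular. So are $\Ustep$ and $\Ufull$, the latter being the set of
secrets that lie in at most one of the six. Let $\cD$ be a complete deterministic
automaton that recognises all eight languages.

\emph{Item 1.} A secret in $\Ufull$ matches itself and at most one step view. Any
other secret matches exactly two step views $\view z$ and $\view y$, with $z\to y$.
If neither were in $U$, comparing times would give $z\in\Start$ and $y\in\Skew$.
This is impossible, since steps preserve the difference between the numbers of
$\ta$'s and $\tb$'s.

\emph{Item 2.} Suppose that the run ends in $c_h$. Let $K$ be the set of stamped
configurations from which $c_h\ta^h\tb^h$ is reached by taking successors zero or
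more times. It is finite, because successors are longer. It contains $c_0$, and all
its elements have as many $\ta$'s as $\tb$'s. A stamped configuration that has a
successor lies in $K$ if and only if this successor does, because $\cM$ is
deterministic and $c_h$ has no successor. Hence $C=E\cap K\bot^*$ is closed,
contains $\Start$ and is disjoint from $\Skew$.

Let $P_k$ be the set of words over $(\Delta\cup\{\hid\})^3$ whose track $k$, after
erasing $\bot$, belongs to $K$. It is the inverse image of a finite language by a
morphism, so it is piecewise testable. Put
\[
G=\bigcup_{k}\bigl((S_{k,1}\cap P_k)\cup(S_{k,0}\setminus P_k)\bigr),
\]
and let $Y$ be obtained from $C$ as in Lemma~\ref{lem:closed}. A step view is in $Y$
if and only if it is in $G$, and a secret matches a view of $Y$ if and only if it is
in $G$. The selection given by the lemma is therefore
$(\Ustep\cap G)\cup(\Ufull\setminus G)$, which has the required form.

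\emph{Item 3.} Suppose that the run is infinite and that $X$ is a regular selection.
Then $C_X$ is regular, since $\{(z,\view z)\mid z\in E\}$ is automatic. Take $t$
larger than the number of states of an automaton for $C_X$, and let
\[
z=c_t\,\ta^t\tb^t\bot^3\in E .
\]
Pad the words $c_s\ta^s\tb^s$, for $0\leq s\leq t$, to length $|z|$. They form a
$\to$-path in $E$ from an element of $\Start$ to $z$. By Lemma~\ref{lem:closed},
$z\in C_X$. Pumping inside $\tb^t$ gives some $d\geq1$ such that
\[
z'=c_t\,\ta^t\tb^{t+d}\bot^3\in C_X .
\]
Now pad the words $c_s\ta^s\tb^{s+d}$, for $1\leq s\leq t$, to length $|z'|$. They
form a $\to$-path in $E$ from an element of $\Skew$ to $z'$. Since $C_X$ is closed,
it meets $\Skew$. This contradicts Lemma~\ref{lem:closed}.
\end{proof}

\section{The Undecidability Theorem}\label{sec:undec}

Fix $\cV$ and $\cW$ as in Theorem~\ref{thm:undec}, and a regular language
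$H\subseteq A_0^*$ that is not in $\cW$. For first-order logic, one can take
$H=(aa)^*$. Given a machine $\cM$, let $\Delta$, $\cD$ and $U$ be as in
Proposition~\ref{prop:views}. We identify $\Delta$ with $\{0,\dots,m-1\}$.

\subsection{Hiding Letters}

We first encode the letters of $\Delta$ by words that languages of $\cW$ cannot tell
apart. Let $A_1=A_0\cup\{\$\}$, where $\$$ is fresh. Every $x\in A_1^*$ factorises
uniquely as $y_1\$\cdots y_k\$\,y_{k+1}$ with $y_i\in A_0^*$. Its \emph{value} is
\[
\val(x)=|\{i\leq k\mid y_i\in H\}|\bmod m\ \in\Delta .
\]
The value is computed by a deterministic finite automaton $\cC$, whose states are
labelled by elements of $\Delta$. We may assume that no transition of $\cC$ enters
its initial state $r_0$.

\begin{lemma}[Hiding lemma]\label{lem:hide}
Let $L\subseteq\Omega^*$ be in $\cW$, and let $\Lambda$ be a finite set of
letter-to-letter morphisms $A_1^*\to\Omega^*$. There are words
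$x_0,\dots,x_{m-1}\in A_1^*$ such that $\val(x_\delta)=\delta$ and
$\lambda(x_\delta)\equiv_L\lambda(x_0)$ for all $\delta\in\Delta$ and
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
For $y,y'\in A_0^*$, write $y\sim y'$ if $\lambda(y)\equiv_L\lambda(y')$ for all
$\lambda\in\Lambda$. This equivalence has finitely many classes. They belong to
$\cW$, by Fact~\ref{fact:classes} and the closure properties of varieties. So $H$ is
not a union of classes, and there are $y\in H$ and $y'\notin H$ with $y\sim y'$.
Take $x_\delta=(y\$)^\delta(y'\$)^{m-\delta}$.
\end{proof}

\subsection{Outputs that Reveal a View}

Let $A=A_1\cup\{\#\}$, where $\#$ is fresh. A \emph{code} is a word
$u_1\#\cdots u_{3n}\#$ with $n\geq1$ and $u_i\in A_1^*$. The words $u_i$ are its
\emph{blocks}. Its secret is obtained by grouping
$\val(u_1),\dots,\val(u_{3n})$ into $n$ consecutive triples.

We build a non-deterministic automaton $\cN$ over $A$. On each block, it either runs
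$\cC$ and so reveals the value, or stays idle. It feeds the resulting view to $\cD$.

Formally, its states are the triples $(d,\sigma,r)$, where $d$ is a state of $\cD$,
$\sigma$ is a word of length at most two over $\Delta\cup\{\hid\}$, and $r$ is
either a state of $\cC$ or $\hid$. Let $\delta(r)$ be the label of $r$ in $\cC$,
with $\delta(\hid)=\hid$. The transitions from $(d,\sigma,r)$ are the following.
\begin{itemize}
\item On $a\in A_1$, go to $(d,\sigma,r\cdot a)$, where $\hid\cdot a=\hid$.
\item On $\#$, if $|\sigma|<2$, go to $(d,\sigma\delta(r),r')$ for any
  $r'\in\{r_0,\hid\}$.
\item On $\#$, if $|\sigma|=2$, go to $(d',\varepsilon,r')$ for any
  $r'\in\{r_0,\hid\}$. Here $d'$ is the state that $\cD$ reaches from $d$ on the
  triple $\sigma\delta(r)$. We say that the transition \emph{shows} this triple.
\end{itemize}
The initial states are $(d_0,\varepsilon,r_0)$ and $(d_0,\varepsilon,\hid)$, where
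$d_0$ is the initial state of $\cD$. The final states are the states
$(d,\varepsilon,r_0)$ such that $d$ is final for $U$. The \emph{view} of a run is
the sequence of triples shown by its transitions.

\begin{fact}\label{fact:runs}
The automaton $\cN$ accepts only codes. If $u$ is a code with secret $w$, then
mapping a run to its view is a bijection from the accepting runs on $u$ to the views
of $U$ that $w$ matches.
\end{fact}

\begin{proof}
The empty word is rejected because $\varepsilon\notin U$. A non-empty run ending in
$(d,\varepsilon,r_0)$ has read a number of $\#$'s divisible by three. Its last letter
is $\#$, because $\cC$ never re-enters $r_0$. On a code, a run from an initial state
that ends with $r=r_0$ is determined by the set of blocks on which it stays idle,
and every set of blocks is possible. Its view is $w$ with the corresponding entries
replaced by $\hid$, and it accepts exactly when this view is in $U$.
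\end{proof}

Let $\cN'$ be the disjoint union of $\cN$ and of a deterministic automaton that
accepts the non-empty words that are not codes. Let $B$ be the set of transitions
of $\cN'$, and define
\[
R_{\cM}=\{(u,\rho)\in A^+\times B^+\mid
  \rho\text{ is an accepting run of $\cN'$ on }u\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
The relation $R_{\cM}$ is length-preserving and computable from $\cM$. By
Fact~\ref{fact:runs} and Proposition~\ref{prop:views}, it relates every non-empty
word to one or two words.

Let $\Pi_0\subseteq\Pi$ be the set of letters $(a,t)$ such that the transition $t$
reads $a$. Give $(a,t)$ the source and target of $t$, and extend $\src$ and $\tgt$
arbitrarily to $\Pi$. Then $R_{\cM}$ is the intersection of $\Pi_0^*$ with a finite
union of path languages, so it belongs to $\cB$. We show that it has a
$\cV$-uniformisation if and only if $\cM$ halts on the empty input.

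\emph{Suppose that $\cM$ halts.} Let $X$ be the selection given by item~2 of
Proposition~\ref{prop:views}. Let $F$ consist of the pairs $(u,\rho)\in R_{\cM}$
such that either $u$ is not a code, or the view of $\rho$ is in $X$. By
Fact~\ref{fact:runs}, $F$ uniformises $R_{\cM}$. It remains to check that
$F\in\cB$.

Whether $u$ is a code is determined by the last state of $\rho$. So is membership of
the view of $\rho$ in any language recognised by $\cD$. Within $R_{\cM}$, these
conditions are finite unions of path languages. Moreover, the view of $\rho$ is the
image of the encoding of $(u,\rho)$ by a morphism. So membership of the view in a
piecewise testable language is a piecewise testable condition. The set $F$ is a
Boolean combination of $R_{\cM}$ and such conditions. Hence $F\in\cB\subseteq\cV$.

\emph{Suppose that $R_{\cM}$ has a $\cV$-uniformisation $F$.} It is the set of
well-formed words of some $L\in\cW$. For each state $s=(d,\sigma,\hid)$ of $\cN$,
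define a letter-to-letter morphism $\lambda_s\colon A_1^*\to\Pi^*$ by
\[
\lambda_s(a)=\bigl(a,\ s\xrightarrow{a}s\bigr).
\]
Apply Lemma~\ref{lem:hide} to $L$ and these morphisms, obtaining
$x_0,\dots,x_{m-1}$. For a secret $w$, let $\hat w$ be the code with secret $w$ all
of whose blocks are among the $x_\delta$. If $w$ matches $v\in U$, let
$\pi(v,w)\in\Pi^*$ encode the pair formed by $\hat w$ and the accepting run on
$\hat w$ with view $v$.

Suppose that $w$ and $w'$ both match $v$. The words $\pi(v,w)$ and $\pi(v,w')$ can
differ only on the blocks that $v$ hides. On such a block, both runs stay in the
same state $s$, so the two factors are $\lambda_s(x_\delta)$ and
$\lambda_s(x_{\delta'})$ for some $\delta,\delta'\in\Delta$. Therefore
\begin{equation}\label{eq:blind}
\pi(v,w)\equiv_L\pi(v,w').
\end{equation}

Let $v^0$ be the secret obtained from a view $v$ by replacing each $\hid$ with $0$,
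and put
\[
X=\{v\in U\mid \pi(v,v^0)\in L\}.
\]
The map $v\mapsto\pi(v,v^0)$ is computed by a finite transducer, so $X$ is regular.
Let $w$ be a secret. By~\eqref{eq:blind}, a view $v\in U$ matched by $w$ is in $X$
if and only if $\pi(v,w)\in F$. By Fact~\ref{fact:runs}, the words $\pi(v,w)$ list
without repetition the pairs of $R_{\cM}$ with input $\hat w$. Exactly one of them is
in $F$. So $X$ is a regular selection of $U$, and $\cM$ halts by item~3 of
Proposition~\ref{prop:views}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:fo}
The set of automatic relations that have a first-order uniformisation is
$\Sigma^0_1$-complete. No computable function of the size of an instance bounds the
least quantifier rank of a first-order uniformisation.
\end{corollary}

\begin{proof}
The first-order languages form a variety that contains $\cB$ and misses $(aa)^*$.
So the above reduction from the halting problem applies. For the upper bound,
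enumerate sentences and test with automata whether they define a uniformisation.
For a given alphabet and rank, one can list finitely many sentences that cover all
sentences of that rank up to equivalence. A computable bound on the rank would
therefore give a decision procedure.
\end{proof}

Theorem~\ref{thm:undec} applies to every class between $\cB$ and $\FO[<]$. This
includes $\FO^2[<,+1]$ and the levels of the dot-depth hierarchy from level one on.
It also applies to $\FO[<]$ with modular predicates, which cannot count the
occurrences of a letter modulo two~\cite{BCST92}, and to $\FO[<]$ with modular
quantifiers, whose languages have solvable syntactic monoids~\cite{STT95}.

For $*$-varieties the hypothesis has an algebraic form. Let $\mathbf{DS}$ be the
pseudovariety of monoids whose regular $\mathcal D$-classes are subsemigroups. Its
aperiodic members form the pseudovariety $\mathbf{DA}$, which corresponds to
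$\FO^2[<]$~\cite{TW98} and contains $\mathbf J$. Let $B_2$ be the semigroup of
$2\times2$ matrices made of the zero matrix and the four matrix units. We use the
following classical result: if a finite semigroup $N$ is not in $\mathbf{DS}$, then
$B_2$ divides $N\times N$; see~\cite{Mar81} or~\cite[Exercise~8.1.6]{Alm94}.

\begin{corollary}\label{cor:monoids}
Let $\cV$ be the $*$-variety of a pseudovariety of monoids $\mathbf V$ that contains
$\mathbf J$, is not contained in $\mathbf{DS}$, and is not the class of all finite
monoids. Then $\cV$-uniformisation is undecidable.

In particular, if $\cV$ is a $*$-variety with
$\FO^2[<]\subseteq\cV\subseteq\FO[<]$, then $\cV$-uniformisation of
length-preserving automatic relations is decidable if and only if $\cV=\FO^2[<]$.
\end{corollary}

\begin{proof}
By the result just quoted, $\mathbf V$ contains the monoid $B_2^1$ obtained by
adjoining an identity to $B_2$. Consider a path language given by
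$\src,\tgt\colon\Omega\to Q$ and $s,t\in Q$. For $q\in Q$, let
$\chi_q\colon Q\to\{0,1\}$ be the indicator function of $q$. Let
$\varphi_q\colon\Omega^*\to B_2^1$ map each letter $a$ to the matrix unit at
position $(\chi_q(\src a),\chi_q(\tgt a))$. A word is in the path language if and
only if, for every $q$, its image by $\varphi_q$ is the matrix unit at position
$(\chi_q(s),\chi_q(t))$. So $\cV$ contains all path languages, hence $\cB$, and
Theorem~\ref{thm:undec} applies with $\cW=\cV$.

For the second claim, an aperiodic pseudovariety that strictly contains
$\mathbf{DA}$ is not contained in $\mathbf{DS}$. The case $\cV=\FO^2[<]$ is
decidable by~\cite{LMS24}.
\end{proof}

\section{First-Order Skolem Functions}\label{sec:skolem}

The reduction above relies on outputs that give a formula information which it
cannot extract from the input. We now remove this possibility.

\subsection{Relabellings \& Skolem Functions}

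A \emph{first-order relabelling} from $A$ to a finite set $C$ is given by formulas
$(\varphi_c(x))_{c\in C}$ of $\FO[<]$, exactly one of which holds at each position of
each word. It defines a length-preserving map $A^+\to C^+$. A map from $A^+$ to a
finite set is \emph{first-order} if the inverse image of each value is first-order
definable. For words $u$ and $v$ of equal length, $u\otimes v$ denotes the
corresponding word of pairs.

\begin{definition}
A \emph{first-order Skolem function} for $R\subseteq A^*\times B^*$ consists of a
first-order relabelling $h$ from $A$ to $B\cup\{\pad\}$ and a first-order map $\tail$
from $A^+$ to a finite subset of $B^*$, such that the word
\begin{equation}\label{eq:skolem}
\bigl(u\otimes h(u)\bigr)\,\bigl(\pad^{|\tail(u)|}\otimes\tail(u)\bigr)
\end{equation}
encodes a pair of $R$ for every non-empty $u\in\dom R$.
\end{definition}

The tail allows the output to be longer than the input. Finitely many tails are
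enough in this setting, since an automatic function lengthens its input by a bounded
amount. Nothing is required outside $\dom R$. If the domain should be first-order
too, this can be tested separately~\cite{Sch65,MP71}.

Fix an automatic relation $R$. Consider the words over $\Pi$ that either encode a
pair of $R$, or whose first component, with padding erased, is not in $\dom R$. They
form a regular language, which we write as $\alpha^{-1}(\Acc)$ for a morphism
$\alpha\colon\Pi^*\to M$ into a finite monoid. Then $(h,\tail)$ is a Skolem function
if and only if $\alpha$ maps the word~\eqref{eq:skolem} into $\Acc$ for all
$u\in A^+$. Call $Z\subseteq M$ \emph{good} if
\[
Z\cdot\alpha(\pad^{|t|}\otimes t)\subseteq\Acc\qquad\text{for some } t\in B^* .
\]

\subsection{Menus}

\paragraph{Motivation.}
A relabelling must treat indistinguishable inputs alike. So it cannot aim at one
element of $M$, but only at a subset. Different relabellings achieve different
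subsets, and we record all those that can be achieved.

\medskip
Subsets of $M$ are multiplied elementwise. Let $p=2^{|M|}$. For $Y\subseteq M$, the
sequence $(Y^n)_{n\geq p}$ is periodic. So the set
\[
Y^\infty=\bigcup_{n\geq p}Y^n
\]
satisfies $YY^\infty=Y^\infty=Y^\infty Y$.

\begin{definition}
A \emph{menu} is a non-empty family of subsets of $M$ that is closed under taking
supersets. For a letter $a\in A$ and menus $\cS,\cT$, define the menus
\begin{align*}
\cS_a&=\{Z\mid \alpha(a,b)\in Z\text{ for some }b\in B\cup\{\pad\}\},\\
\cS\cT&=\{Z\mid Z\supseteq XY\text{ for some }X\in\cS,\ Y\in\cT\},\\
\cS^\sharp&=\{Z\mid Z\supseteq XY^\infty X'\text{ for some }
   X\in\cS^i,\ Y\in\cS,\ X'\in\cS^j\text{ and } i,j\geq1\}.
\end{align*}
For a set $T$ of menus, $\cl(T)$ is its closure under product and $\sharp$. We let
$\Sat=\cl(\{\cS_a\mid a\in A\})$.
\end{definition}

The product is associative and monotone for inclusion. The operator $\sharp$
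describes a long repetition: the choices are free near both ends, but a single choice
$Y$ has to serve everywhere in between.

\begin{fact}\label{fact:sharp}
For every menu $\cS$, we have $\cS\cS^\sharp=\cS^\sharp=\cS^\sharp\cS$. Moreover,
$\cS^\sharp\subseteq\cS^n$ for all large enough $n$.
\end{fact}

\begin{proof}
The inclusion $\cS\cS^\sharp\subseteq\cS^\sharp$ is immediate. Conversely, let
$X\in\cS^i$, $Y\in\cS$ and $X'\in\cS^j$. Since $XY\in\cS\cS^i$, there are
$X_1\in\cS$ and $X_2\in\cS^i$ with $X_1X_2\subseteq XY$. Then
\[
XY^\infty X'=XYY^\infty X'\supseteq X_1(X_2Y^\infty X'),
\]
so $XY^\infty X'\in\cS\cS^\sharp$. The equality $\cS^\sharp\cS=\cS^\sharp$ is
symmetric. Finally, for each $k\geq p$, the set $XY^\infty X'$ contains
$XY^kX'\in\cS^{i+k+j}$. The last claim follows because $\cS^\sharp$ is finite.
\end{proof}

\subsection{The Synthesis Theorem}

\begin{proposition}\label{prop:char}
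The relation $R$ has a first-order Skolem function if and only if every menu of
$\Sat$ contains a good set.
\end{proposition}

\begin{example}[Example~\ref{ex:intro}, continued]
Take $R_{\mathrm{alt}}$. Every set in $\cS_a^\sharp$ contains the image by $\alpha$
of a word with a factor $(a,b)(a,b)$, for some $b\in\{0,1,\pad\}$. No such word can
be completed to the encoding of a pair of $R_{\mathrm{alt}}$. Hence $\cS_a^\sharp$
contains no good set, and $R_{\mathrm{alt}}$ has no first-order Skolem function.
\end{example}

Each direction of the proposition rests on one lemma. Let $\eta\colon A^*\to N$ be a
morphism into a finite aperiodic monoid. An \emph{$\eta$-relabelling} is a
length-preserving map $g\colon A^+\to(B\cup\{\pad\})^+$ such that the label given to
the letter $a$ in a word $xay$ depends only on $(\eta(x),a,\eta(y))$. For
$W\subseteq A^+$, put
\[
\alpha_g(W)=\{\alpha(u\otimes g(u))\mid u\in W\}.
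\]

\begin{lemma}\label{lem:sound}
For every such $\eta$ and every $\cS\in\Sat$, there is a non-empty set
$W\subseteq A^+$ on which $\eta$ is constant, and such that $\alpha_g(W)\in\cS$ for
every $\eta$-relabelling $g$.
\end{lemma}

For the other direction, we view a non-empty set $T$ of menus as an alphabet. A
\emph{solver} for $T$ consists of a first-order map $\mu\colon T^+\to\cl(T)$ and, for
each $Z\subseteq M$, a first-order relabelling $h_Z$ from $T$ to the subsets of $M$,
subject to the following condition. Let $w$ be the word with letters
$\cS_1,\dots,\cS_n$. If $Z\in\mu(w)$, then $h_Z$ labels its positions by sets
$X_i\in\cS_i$ such that $X_1\cdots X_n\subseteq Z$.

\begin{lemma}\label{lem:complete}
Every non-empty set of menus has a solver, which can be computed.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:skolem}.

\begin{proof}[Proof of Proposition~\ref{prop:char} and Theorem~\ref{thm:synth}]
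Let $(h,\tail)$ be a first-order Skolem function. Let $\eta$ map a word to its
first-order type of a sufficiently large quantifier rank. These types form a finite
aperiodic monoid, $h$ is an $\eta$-relabelling, and $\tail(u)$ depends only on
$\eta(u)$. Given $\cS\in\Sat$, take $W$ from Lemma~\ref{lem:sound}. All words of $W$
have the same tail, so the set $\alpha_h(W)\in\cS$ is good.

Conversely, suppose that every menu of $\Sat$ contains a good set. Fix one for each
menu, together with a word $t$ witnessing that it is good. Take a solver for
$\{\cS_a\mid a\in A\}$. On input $u=a_1\cdots a_n$, let $w$ be the word with letters
$\cS_{a_1},\dots,\cS_{a_n}$, and let $Z$ and $t$ be the set and the word fixed for
$\mu(w)$. The relabelling $h_Z$ gives sets $X_i\in\cS_{a_i}$. Label position $i$ by
the least $b_i$, in some fixed order, such that $\alpha(a_i,b_i)\in X_i$, and let
$\tail(u)=t$. All of this is first-order. Since
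$\alpha(u\otimes b_1\cdots b_n)\in X_1\cdots X_n\subseteq Z$, we have defined a
Skolem function.

It remains to see that the criterion is decidable. There are at most
$2^{2^{|M|}}$ menus. Product and $\sharp$ are computable; for $\sharp$, note that the
sequence of powers of a menu is ultimately periodic. Whether a set is good depends
only on the submonoid generated by $\alpha(\{\pad\}\times B)$. So we can compute
$\Sat$ and test the criterion, in time doubly exponential in $|M|$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For first-order logic, both readings of uniformisation are now settled: finding a
formula that checks a unique output is undecidable, and finding formulas that compute
an output is decidable. We have not determined the exact complexity of the second
problem.

The second part of Question~\ref{q:main} is answered for all varieties that contain
$\cB$: the problem is trivial for the class of all regular languages, and undecidable
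for the others. Our reduction does not reach the remaining ones. It uses path
languages to check runs, and piecewise testable languages to compare letters across
arbitrarily long blocks. Dropping either ingredient leaves a natural case open.

\begin{question}
Is $\cV$-uniformisation decidable when $\cV$ is the class of locally testable
languages, or the $*$-variety of $\mathbf{DS}$?
\end{question}

\appendix

\section{Details on Skolem Functions}\label{app:skolem}

\subsection{Proof of Lemma~\ref{lem:sound}}

Call a set $W$ as in the statement a \emph{witness} for $\cS$. We show that the menus
that have a witness include each $\cS_a$ and are closed under product and $\sharp$.

For an $\eta$-relabelling $g$ and $\ell,r\in N$, let $g_{\ell,r}$ give to the letter
$a$ in $xay$ the label that $g$ associates with $(\ell\,\eta(x),a,\eta(y)\,r)$. It is
again an $\eta$-relabelling. It describes how $g$ labels a factor whose left and right
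contexts have images $\ell$ and $r$.

\emph{Letters.} The set $\{a\}$ is a witness for $\cS_a$.

\emph{Products.} Let $W$ and $W'$ be witnesses for $\cS$ and $\cT$, with images $s$
and $s'$ by $\eta$. Then $\eta$ is constant on $WW'$, and
\[
\alpha_g(WW')=\alpha_{g_{1,s'}}(W)\cdot\alpha_{g_{s,1}}(W')\in\cS\cT .
\]

\emph{Iteration.} Let $W$ be a witness for $\cS$, with image $s$. Choose $k\geq1$
such that $s^k=s^{k+1}$, and let $W'=\bigcup_{n\geq 2k+p}W^n$. Then $\eta$ is constant
on $W'$. In a product of $n\geq2k+p$ words of $W$, the $i$-th factor has contexts with
images $s^{i-1}$ and $s^{n-i}$. For the first $k$ and the last $k$ factors, these
pairs of images do not depend on $n$. For all other factors, the pair is $(s^k,s^k)$.
Hence there are $X,X'\in\cS^k$, independent of $n$, such that
\[
\alpha_g(W^n)=X\,Y^{n-2k}X',\qquad\text{where } Y=\alpha_{g_{s^k,s^k}}(W)\in\cS .
\]
Taking the union over $n$ gives $\alpha_g(W')=XY^\infty X'\in\cS^\sharp$.\qed

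\subsection{Proof of Lemma~\ref{lem:complete}}

We argue by induction on the pair $(|\cl(T)|,|T|)$, ordered lexicographically. Write
$S=\cl(T)$. All the constructions below are effective.

\emph{Case 1: $T$ has a single element $\cS$.} For each $Z\in\cS^\sharp$, fix sets
$X_1,\dots,X_i,Y,X'_1,\dots,X'_j\in\cS$ such that
\[
X_1\cdots X_i\,Y^\infty X'_1\cdots X'_j\subseteq Z .
\]
Let $n_0$ be at least $i+j+p$ for all these choices. On a word of length $n\geq n_0$,
let $\mu$ take the value $\cS^\sharp$. Let $h_Z$ label the first $i$ positions by
$X_1,\dots,X_i$, the last $j$ by $X'_1,\dots,X'_j$, and all others by $Y$. This is
correct because $Y^{n-i-j}\subseteq Y^\infty$. On a word of length $n<n_0$, let $\mu$
take the value $\cS^n$. For each $Z\in\cS^n$, a suitable labelling exists by
definition of the product. Only finitely many words are concerned, so these labellings
can be written into the formulas.

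\emph{Case 2: $\cS S=S=S\cS$ for every $\cS\in T$.} Left and right multiplication by
any element of $T$ is then a bijection of the finite set $S$. So the semigroup
generated by $T$ under product is finite and cancellative, hence a group. Let $\cE$
be its identity. For each $\cS\in T$, there are arbitrarily large $n$ with
$\cS^n=\cE$ and $\cS^{n+1}=\cS$. Fact~\ref{fact:sharp} gives
\[
\cS^\sharp\subseteq\cE\qquad\text{and}\qquad\cS^\sharp\subseteq\cS .
\]
Let $\cT\in S$ be the product, in some order, of the menus $\cS^\sharp$ for
$\cS\in T$. By monotonicity, $\cT\subseteq\cE\cdots\cE\,\cS\,\cE\cdots\cE=\cS$ for
every $\cS\in T$. Now take a solver for $\{\cT\}$ from Case~1, and run it on words
over $T$ as if every letter were $\cT$. Its map takes values in
$\cl(\{\cT\})\subseteq S$. The sets that it chooses lie in $\cT$, hence in every menu
of $T$. So it is a solver for $T$.

\emph{Case 3: $|T|\geq2$, and $\cS S\neq S$ or $S\cS\neq S$ for some $\cS\in T$.} By
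symmetry, assume that $\cS S\neq S$. The set $\cS S$ is closed under product. It is
also closed under $\sharp$, because $\cT^\sharp=\cT\cT^\sharp$ for every menu $\cT$.
We therefore have three solvers:
\begin{itemize}
\item one for $\{\cS\}$, with map $\mu_1$, by Case~1;
\item one for $T'=T\setminus\{\cS\}$, with map $\mu_2$, by induction, since
  $\cl(T')\subseteq S$ and $|T'|<|T|$;
\item one for $\cS S$, with map $\mu_3$, by induction, since
  $\cl(\cS S)=\cS S\subsetneq S$.
\end{itemize}

Every $w\in T^+$ factorises uniquely as
\[
w=y_0\,(x_1y_1)\cdots(x_ky_k)\,x_{k+1}\qquad(k\geq0),
\]
where each $x_i$ is a word over $\{\cS\}$, each $y_i$ is a word over $T'$, and only
$y_0$ and $x_{k+1}$ may be empty. For $1\leq i\leq k$, put
$\cT_i=\mu_1(x_i)\,\mu_2(y_i)$. The set $\{\cS\}\cup\cS S$ is closed under product and
$\sharp$, so it contains $\mu_1(x_i)$. Hence $\cT_i\in\cS S$. Let $w'$ be the word
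with letters $\cT_1,\dots,\cT_k$, and define
\[
\mu(w)=\mu_2(y_0)\,\mu_3(w')\,\mu_1(x_{k+1})\in S,
\]
omitting the factors whose argument is empty.

Let $Z\in\mu(w)$. A fixed table provides one set from each factor of $\mu(w)$, so that
the product of these sets is contained in $Z$. The first two solvers label $x_{k+1}$
and $y_0$ accordingly. The third solver, run on $w'$, gives sets $Z_i\in\cT_i$ whose
product is contained in the middle set. A second table provides
$Z'_i\in\mu_1(x_i)$ and $Z''_i\in\mu_2(y_i)$ with $Z'_iZ''_i\subseteq Z_i$. Finally,
the first two solvers label $x_i$ and $y_i$ with targets $Z'_i$ and $Z''_i$. Each
position receives a set from its own menu, and the product of all these sets is
contained in $Z$.

It remains to check definability. The boundaries of the factors $x_i$ and $y_i$ are
first-order definable. The first two solvers are evaluated on a factor by restricting
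quantifiers to that factor, which also defines the letter $\cT_i$ at the first
position of $x_i$. The third solver is evaluated by restricting quantifiers to these
first positions. Hence $\mu$ and the relabellings are first-order.\qed

\begin{thebibliography}{99}

\bibitem{Alm94} J.~Almeida.
\emph{Finite Semigroups and Universal Algebra}. World Scientific, 1994.

\bibitem{BFM23} P.~Barcel\'o, D.~Figueira and R.~Morvan.
Separating automatic relations. In \emph{MFCS}, 2023. arXiv:2305.08727.

\bibitem{BCST92} D.~A.~M. Barrington, K.~Compton, H.~Straubing and D.~Th\'erien.
Regular languages in $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 44, 1992.

\bibitem{CL14} A.~Carayol and C.~L\"oding.
Uniformization in automata theory. In \emph{Proceedings of the 14th Congress of
Logic, Methodology and Philosophy of Science}, 2014.

\bibitem{CG99} C.~Choffrut and S.~Grigorieff.
Uniformization of rational relations. In \emph{Jewels are Forever}. Springer, 1999.

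\bibitem{CM26} A.~Cuvelier and R.~Morvan.
A dichotomy theorem for homomorphism problems on automatic structures.
arXiv:2602.18238, 2026.

\bibitem{FGL19} E.~Filiot, O.~Gauwin and N.~Lhote.
Logical and algebraic characterizations of rational transductions.
\emph{Log. Methods Comput. Sci.} 15(4), 2019.

\bibitem{Hen88} K.~Henckell.
Pointlike sets: the finest aperiodic cover of a finite semigroup.
\emph{J. Pure Appl. Algebra} 55, 1988.

\bibitem{LMS19} N.~Lhote, V.~Michielini and M.~Skrzypczak.
Uniformisation gives the full strength of regular languages. In \emph{MFCS}, 2019.

\bibitem{LMS24} N.~Lhote, V.~Michielini and M.~Skrzypczak.
Uniformisation of regular relations in first-order logic with two variables.
In \emph{LICS}, 2024.

\bibitem{Mar81} S.~W. Margolis.
On M-varieties generated by power monoids. \emph{Semigroup Forum} 22, 1981.

\bibitem{MP71} R.~McNaughton and S.~Papert.
\emph{Counter-Free Automata}. MIT Press, 1971.

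\bibitem{Mic18} V.~Michielini.
Uniformization problem for variants of first order logic over finite words.
In \emph{DLT}, 2018.

\bibitem{Mor24} R.~Morvan.
The algebras for automatic relations. arXiv:2404.15496, 2024.

\bibitem{PZ16} T.~Place and M.~Zeitoun.
Separating regular languages with first-order logic.
\emph{Log. Methods Comput. Sci.} 12(1), 2016.

\bibitem{Sch65} M.-P. Sch\"utzenberger.
On finite monoids having only trivial subgroups. \emph{Inf. Control} 8, 1965.

\bibitem{Sim75} I.~Simon.
Piecewise testable events. In \emph{Automata Theory and Formal Languages},
LNCS 33, 1975.

\bibitem{Str02} H.~Straubing.
On logical descriptions of regular languages. In \emph{LATIN}, 2002.

\bibitem{STT95} H.~Straubing, D.~Th\'erien and W.~Thomas.
Regular languages defined with generalized quantifiers.
\emph{Inf. Comput.} 118, 1995.

\bibitem{TW98} D.~Th\'erien and T.~Wilke.
Over words, two variables are as powerful as one quantifier alternation.
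In \emph{STOC}, 1998.

\bibitem{Wil99} T.~Wilke.
Classifying discrete temporal properties. In \emph{STACS}, 1999.

\end{thebibliography}

\end{document}
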